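# A short elementary proof that double Schubert polynomials have saturated Newton polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Cid-Ruiz, Mohammadi and Montaño proved that the support of a double Schubert polynomial is a discrete polymatroid. We give a short proof that starts from the divided-difference definition and uses no algebraic geometry. One count of monomials, made in different lexicographic orders, shows that the support is the union of the supports of $\prod_{(i,j)\in B}(x_i+y_j)$ over the bases $B$ of a matroid. Rado's transversal theorem then gives the result.

## 1. Introduction

Let $\ell(w)$ be the number of inversions of $w\in S_n$, let $s_i=(i,i+1)$, and let $w_0$ be the longest permutation. Put $\partial_i f=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$. The double Schubert polynomials are defined by
$$
\mathfrak S_{w_0}=\prod_{i+j\le n}(x_i+y_j),\qquad 
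\mathfrak S_{ws_i}=\partial_i\mathfrak S_w\quad\text{if } w(i)>w(i+1).
$$
The other common convention replaces $y$ by $-y$. This does not change the *support*, the set of exponent vectors with nonzero coefficient.

For $\gamma\in\mathbb N^m$ and $T\subseteq[m]$, write $\gamma(T)=\sum_{v\in T}\gamma_v$. A *discrete polymatroid* is a set of the form
$$
\{\gamma\in\mathbb N^m:\ \gamma([m])=\rho([m]),\ \ \gamma(T)\le\rho(T)\text{ for all }T\subseteq[m]\},\tag{1}
$$
where $\rho:2^{[m]}\to\mathbb N$ is monotone and submodular, and $\rho(\emptyset)=0$.

**Theorem** ([CCMM, Theorem A]). *For every $w\in S_n$, the support of $\mathfrak S_w(x,y)$ is a discrete polymatroid in $\mathbb N^{2n}$. In particular, it consists of all the lattice points of the Newton polytope of $\mathfrak S_w$.*

The second assertion follows from the first, because (1) is the set of all lattice points of a convex set.

### Previous work

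Monical, Tokcan and Yong [MTY] conjectured the second assertion. Fink, Mészáros and St. Dizier [FMS] proved the theorem for $y=0$. The proof of the full theorem in [CCMM] has three ingredients.

1. Schubert determinantal ideals are prime and Cohen–Macaulay [Fu], and their multidegrees are the double Schubert polynomials [FR, KM].
2. A *standardization* construction passes to a prime ideal in a standard multigrading.
3. The positive multidegrees of an irreducible subvariety of a product of projective spaces form a discrete polymatroid [CCLMZ].

Caminata, Cid-Ruiz and Conca [CCC] removed the Cohen–Macaulay hypothesis from this argument. Cid-Ruiz, Li and Matherne [CLM] gave a variant that also yields log-concavity. It replaces ingredient 3 by the theorem of Brändén and Huh [BH] that volume polynomials are Lorentzian, which rests on the Hodge index theorem. These are the simplest proofs I know of. Each needs the multidegree formula, standardization, and a substantial theorem about projective varieties.

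Recent results on Grothendieck polynomials do not give an independent proof. Nguyen-Dang and Wang [NW] treat the case $y=0$, and Cid-Ruiz's extension to double Grothendieck polynomials [C] uses the theorem above as an input.

### What is new

The contribution is the proof, which uses none of these results.

* Section 2 replaces ingredients 2 and 3 by a geometric series and Rado's theorem. The idea is that every monomial order gives a positive expansion of the *same* polynomial, and every basis of a certain matroid appears in one of these expansions.
* Section 3 replaces ingredient 1. Since only supports matter, it suffices to identify this polynomial with $\mathfrak S_w$ up to a scalar. The same freedom to choose the order does this.

The individual tools are classical. Lemma 1 is the usual computation of a multidegree from an initial ideal [KM]. The comparison of free sets with algebraically independent sets goes back to [KW, KS]. Huang and Larson [HL] note that the matroid used here is the support of a related invariant, the fine multidegree. Recognizing Schubert polynomials by their vanishing is an idea from [LS, FR].

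### Textbook facts

We use the following four facts.

**(A) Standard monomials** [CLO, Chapters 2 and 5]. Fix a monomial order on a polynomial ring $K[Z]$ over a field, and an ideal $P$. The leading monomials of the nonzero elements of $P$ are the monomial multiples of finitely many monomials. The remaining monomials, called *standard*, form a basis of $K[Z]/P$.

**(B) Algebraic matroids and duality** [O, §§2.1, 6.7]. In a finite family of elements of an extension field of $K$, the maximal algebraically independent subfamilies are the bases of a matroid. So are their complements.

**(C) Bruhat order** [BB, Theorem 2.1.5]. Let $\operatorname{rk}_u(p,q)=\#\{k\le p:u(k)\le q\}$. Then $w\le u$ in Bruhat order if and only if $\operatorname{rk}_u\le \operatorname{rk}_w$ everywhere. Hence, if $u\ne w$ and $\ell(u)\le\ell(w)$, then $\operatorname{rk}_u(p,q)>\operatorname{rk}_w(p,q)$ for some $p,q$.

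**(D) Rado's theorem** [R]. Let $A_1,\dots,A_s$ be subsets of a matroid with rank function $r$, and put $A_I=\bigcup_{i\in I}A_i$. There are distinct elements $e_i\in A_i$ forming an independent set if and only if $r(A_I)\ge|I|$ for all $I\subseteq[s]$.

For completeness, here is the standard proof of (D). Necessity is clear. For sufficiency, delete elements from the $A_i$ as long as the condition survives. Suppose some $A_i$ still contains two elements $e,e'$. Neither can be deleted, so there are $I,I'\not\ni i$ such that $X=(A_i-e)\cup A_I$ and $X'=(A_i-e')\cup A_{I'}$ have ranks at most $|I|$ and $|I'|$. Submodularity gives the contradiction
$$|I|+|I'|\ge r(X\cup X')+r(X\cap X')\ge(|I\cup I'|+1)+|I\cap I'|.$$
So every $A_i$ is a singleton, and the condition for $I=[s]$ finishes the proof.

## 2. One polynomial with many positive expansions

Let $R$ be an $\mathbb N^m$-graded algebra over a field $K$. Assume that $R$ is a domain, generated by a finite family $(z_e)_{e\in E}$ of homogeneous elements of nonzero degrees $\lambda_e$. We allow $z_e=0$. Write $R=K[Z_e:e\in E]/P$, and let $\delta$ be the transcendence degree of $R$.

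We identify a degree $\mu\in\mathbb N^m$ with the linear form $\mu_1t_1+\dots+\mu_mt_m$. For $B\subseteq E$, put
$$\lambda_B=\prod_{e\in B}\lambda_e\in\mathbb N[t_1,\dots,t_m].$$

Call $B$ a *cobasis* if $(z_e)_{e\notin B}$ is a transcendence basis. By (B), the cobases are the bases of a matroid on $E$ of rank $|E|-\delta$. Let $r$ be its rank function.

Given a monomial order, call $F\subseteq E$ *free* if every monomial in the variables $(Z_e)_{e\in F}$ is standard. In that case $(z_e)_{e\in F}$ is algebraically independent, by (A). So $|F|\le\delta$, with equality exactly when $E\setminus F$ is a cobasis.

**Lemma 1.** *There is a polynomial $C$ such that, for every monomial order,*
$$
C=\sum_{\substack{B\text{ a cobasis}\\ E\setminus B\text{ free}}}\nu_B\,\lambda_B,\tag{2}
$$
*where the $\nu_B$ are positive integers that may depend on the order.*

*Proof.* Fix an order. By (A), there is an $N\ge1$ such that lowering all exponents greater than $N$ to $N$ does not affect whether a monomial is standard. The standard exponent vectors are therefore the disjoint union of the sets
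$$c+\mathbb N^{F(c)},\qquad F(c)=\{e:c_e=N\},$$
where $c$ runs over the standard exponent vectors in $\{0,\dots,N\}^E$. Each $F(c)$ is free, since divisors of standard monomials are standard. Conversely, each free set $F$ equals $F(c)$ for $c=N\mathbf 1_F$.

Give $t_1,\dots,t_m$ positive real values, and let $0<\tau<1$. Summing over the standard monomials gives
$$
\sum_{\mu}(\dim_K R_\mu)\,\tau^{\mu}=\sum_c\frac{\tau^{\sum_e c_e\lambda_e}}{\prod_{e\in F(c)}(1-\tau^{\lambda_e})}.
$$
Multiply by $\lambda_E(1-\tau)^\delta$ and let $\tau\to1$. Since $(1-\tau^{\lambda_e})/(1-\tau)\to\lambda_e$, the right side tends to
$$\sum_{c:\ |F(c)|=\delta}\lambda_{E\setminus F(c)},$$
which is a polynomial of the form (2). The left side does not depend on the order. As this holds for all positive $t$, the polynomial does not depend on the order either. ∎

Let $E_v$ be the set of $e\in E$ such that $t_v$ occurs in $\lambda_e$. For $T\subseteq[m]$, put $E_T=\bigcup_{v\in T}E_v$.

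**Proposition 2.** *The polynomial $C$ is nonzero and homogeneous of degree $|E|-\delta$, and*
$$
\operatorname{supp}C=\bigcup_{B\text{ a cobasis}}\operatorname{supp}\lambda_B.\tag{3}
$$
*This set is the discrete polymatroid (1) with $\rho(T)=r(E_T)$.*

*Proof.* The inclusion $\subseteq$ is clear from (2). Conversely, given a cobasis $B$, choose a lexicographic order in which the variables indexed by $B$ are the largest. If the leading monomial of a nonzero polynomial avoids these variables, then the whole polynomial avoids them. Such a polynomial is not in $P$, because $(z_e)_{e\notin B}$ is algebraically independent. Thus $E\setminus B$ is free, and $\lambda_B$ occurs in (2). Nothing in (2) cancels, so this proves (3). The assertions that $C\ne0$ and that $C$ has degree $|E|-\delta$ follow.

A monomial of $\lambda_B$ is obtained by choosing one variable from each factor. So $\gamma$ lies in (3) if and only if $\gamma([m])=r(E)$ and the family consisting of $\gamma_v$ copies of $E_v$, for each $v$, has distinct representatives that are independent in the matroid of cobases. By (D), the latter condition says that $\gamma(T)\le r(E_T)$ for all $T$. Since $E_{[m]}=E$, this is (1).

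Finally, $\rho(\emptyset)=0$, and $\rho$ inherits monotonicity and submodularity from $r$, because $E_{T\cup T'}=E_T\cup E_{T'}$ and $E_{T\cap T'}\subseteq E_T\cap E_{T'}$. ∎

The polynomial $C$ is the usual multidegree of $R$. A reader who grants ingredient 1, as the earlier proofs do, can therefore stop here. The next section makes the proof independent of that ingredient too.

## 3. Recognizing the double Schubert polynomial

Fix $w\in S_n$. For $i,j,k\in[n]$, let $a_{ik}$ be an indeterminate if $k\le i$, and $0$ otherwise. Let $b_{kj}$ be an indeterminate if $w(k)\le j$, and $0$ otherwise. Put
$$
z_{ij}=\sum_{k=1}^n a_{ik}b_{kj}.\tag{4}
$$
The $z_{ij}$ generate a subalgebra of $\mathbb Q[a,b]$, which is a domain. Grade it by $\deg a_{ik}=x_i$ and $\deg b_{kj}=y_j$. Then Section 2 applies with $E=[n]^2$, $t=(x,y)$ and $\lambda_{ij}=x_i+y_j$. Call the resulting polynomial $C_w$. We show that it is a scalar multiple of $\mathfrak S_w$.

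Below, $u$ ranges over $S_\infty=\bigcup_N S_N$, and $f$ lies in $\mathbb Q[x_1,x_2,\dots,y_1,y_2,\dots]$. Let $f|_u$ be the result of substituting $x_i=-y_{u(i)}$ for all $i$. The definition of $\partial_i$ gives
$$
(y_{u(i+1)}-y_{u(i)})\,(\partial_if)|_u=f|_u-f|_{us_i}.\tag{5}
$$
With $\deg$ now denoting total degree, define the vector space
$$
V_w=\{f:\ \deg f\le\ell(w),\ \text{ and } f|_u=0\text{ whenever }u\ne w\text{ and }\ell(u)\le\ell(w)\}.
$$

**Lemma 3.** *If $w(i)>w(i+1)$, then $\partial_i$ maps $V_w$ injectively into $V_{ws_i}$.*

*Proof.* We first show, by induction on $h\ge0$, that
$$
\text{if }\deg f\le h\text{ and }f|_u=0\text{ whenever }\ell(u)\le h,\text{ then }f=0.\tag{6}
$$
Every $\partial_jf$ is zero. This is trivial for $h=0$, and for $h>0$ it follows from (5) and the inductive hypothesis. So $f$ is symmetric in the infinitely many variables $x_1,x_2,\dots$, and hence involves none of them. Thus $f=f|_{\mathrm{id}}=0$.

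Now let $f\in V_w$. If $u\ne ws_i$ and $\ell(u)\le\ell(w)-1$, then $u$ and $us_i$ both differ from $w$ and have length at most $\ell(w)$. So (5) shows that $\partial_if\in V_{ws_i}$. If $\partial_if=0$, then $f|_w=f|_{ws_i}=0$, and (6) gives $f=0$. ∎

**Lemma 4.** $C_w\in V_w$.

*Proof. Degree.* Consider the point where $a_{kk}=b_{k,w(k)}=1$ for all $k$ and all other indeterminates vanish. The differential of (4) at this point is
$$\mathrm dz_{ij}=\mathrm da_{i,w^{-1}(j)}+\mathrm db_{ij}.$$
It is zero exactly when $i<w^{-1}(j)$ and $w(i)>j$, that is, when $(i,w^{-1}(j))$ is an inversion of $w$. The other $n^2-\ell(w)$ differentials involve pairwise disjoint sets of variables, so they are linearly independent.

The corresponding $z_{ij}$ are then algebraically independent: the lowest-order part of a relation, expanded about this point, would be a polynomial relation among independent linear forms. Hence $\deg C_w=n^2-\delta\le\ell(w)$.

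*Vanishing.* Let $u\ne w$ and $\ell(u)\le\ell(w)$. By (C), there are $p,q$ such that
$$U=\{(k,u(k)):k\le p,\ u(k)\le q\}$$
has more than $\operatorname{rk}_w(p,q)$ elements. Here $p,q<n$, since otherwise $\operatorname{rk}_w(p,q)=\min(p,q)\ge|U|$.

In the top left $p\times q$ block of $(z_{ij})$, only indices $k$ with $k\le p$ and $w(k)\le q$ contribute to (4). So this block has rank at most $\operatorname{rk}_w(p,q)<|U|$. The minor of $(Z_{ij})$ on the rows and columns of $U$ therefore lies in $P$.

Choose a lexicographic order in which the variables indexed by $U$ are the largest. The leading monomial of this minor is $\prod_{e\in U}Z_e$, so no free set contains $U$. Thus every $B$ in (2) meets $U$, and $\lambda_B$ has a factor $x_k+y_{u(k)}$. Hence $C_w|_u=0$. ∎

**Proof of the Theorem.** For $w_0$, formula (4) gives $z_{ij}=0$ whenever $i+j\le n$. Every cobasis contains these $\ell(w_0)$ pairs, and by the degree bound in Lemma 4 it contains no others. So $C_{w_0}$ is a positive multiple of $\mathfrak S_{w_0}$, and therefore $\mathfrak S_{w_0}\in V_{w_0}$.

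Applying Lemma 3 along a chain of descents from $w_0$ to $w$ gives $0\ne\mathfrak S_w\in V_w$. Applying it along a chain from $w$ to the identity embeds $V_w$ in $V_{\mathrm{id}}=\mathbb Q$. So the nonzero elements $\mathfrak S_w$ and $C_w$ of $V_w$ are proportional. They have the same support, which is a discrete polymatroid by Proposition 2. ∎

## 4. An example and two by-products

**Example.** For $w=132$, the ideal $P$ is generated by $Z_{11}Z_{22}-Z_{12}Z_{21}$. The cobases are the four singletons in $[2]^2$. The two choices of leading term give the two expansions
$$
\mathfrak S_{132}=(x_1+y_1)+(x_2+y_2)=(x_1+y_2)+(x_2+y_1).
$$
Neither expansion contains all the cobases, but each cobasis occurs in one of them.

**The defining inequalities.** Matroid duality gives $r(A)=|A|-\delta+\operatorname{trdeg}(z_e:e\notin A)$. Passing to complements in (1), we find that $x^\alpha y^\beta$ occurs in $\mathfrak S_w$ if and only if it has degree $\ell(w)$ and
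$$
\alpha(I)+\beta(J)\ \ge\ |I|\,|J|-\operatorname{trdeg}(z_{ij}:i\in I,\ j\in J)\qquad\text{for all }I,J\subseteq[n].
$$
The right side is the codimension of $P\cap\mathbb Q[Z_{ij}:i\in I,j\in J]$. These are the inequalities of [CCMM, Theorem 4.4].

**General prime ideals.** Section 2 applies to every homogeneous prime ideal in a positively $\mathbb N^m$-graded polynomial ring over any field. It therefore also reproves the general polymatroid theorem [CCC, Theorem 7.5], which includes ingredient 3.
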